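\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}_d}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of uniform Wasserstein convergence\\
for penalized Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Champagnat, Strickler and Villemonais proved that a penalized coupling estimate
forces the conditional laws of a softly killed Markov process to converge in
Wasserstein distance, uniformly and exponentially fast. We give a short
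elementary proof of their theorem, in discrete and continuous time. It rests on
two fixed-time inequalities for the linear semigroup, normalized by its spectral
radius. The coupling need not be Markovian.
\end{abstract}

\section{Introduction}

Let $\xi_1,\xi_2,\ldots$ be independent fair bits, and define a chain on $[0,1]$ by
\begin{equation}\label{eq:example}
  X_{n+1}=\tfrac12(X_n+\xi_{n+1}).
\end{equation}
Up to an affine change of variable, this is the motivating example of~\cite{CSV}.
Two copies $X$ and $Y$ started at distinct points of $(0,1)$ have mutually singular
laws at all times, although their distance halves at each step when they share the
same bits. Suppose now that a visit to $x$ is survived with probability
$e^{-\rho(x)}$. Conditioning on survival gives different weights to the paths of
$X$ and $Y$, and the discrepancy created in the first steps does not fade. So the
coupling does not show by itself that the conditional laws merge.

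Champagnat, Strickler and Villemonais~\cite[Theorem~2.1]{CSV} proved that they do
merge, on any bounded Polish space, when $\rho$ is Lipschitz and the coupling
contracts on average under the weight of one of the two paths. Their proof, the
only one we know of, begins with a bootstrap on growth rates, which gives a Harnack
inequality for the survival probabilities. From it they derive two comparisons of
the path weights that are uniform in time, their Conditions~(B) and~(C). They then
contract a time-inhomogeneous Markov semigroup in a truncated distance, treating
near and distant points separately, and finally pass from Dirac masses to general
initial laws.

Related arguments exist in other settings. For Markov semigroups, Hairer and
Mattingly~\cite[Section~2.1]{HM} obtain Wasserstein contraction from a gradient
bound of Doeblin--Fortet type~\cite{DF} and a weak form of Doeblin's condition; see
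also~\cite{DMG} for recent contraction criteria. Feynman--Kac semigroups on compact
spaces are studied in~\cite{JNPS,MN}, where eigenvectors are constructed by
compactness, under irreducibility and a regularity estimate that is uniform in time.

Our proof uses the coupling only once, to get a Doeblin--Fortet inequality and a
Harnack inequality with an error term. Both come from crude comparisons of the
weights, with constants that grow exponentially in time. This growth is harmless:
after division by the spectral radius, the survival probability always has infimum
at most $1$ and supremum at least $1$, so the Harnack inequality is only needed over
a fixed number of steps. It bounds the normalized survival probability from above,
then from below, and then gives the contraction. Conditions~(B) and~(C), the
bootstrap, the auxiliary semigroup and the change of distance all disappear, and
arbitrary initial laws are treated at once.

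Several ingredients are borrowed. Pairing a regularity bound with a weak
minorization is the scheme of~\cite{HM}, and normalizing by the leading eigenvalue
is standard, as in~\cite{JNPS,MN}. Removing a fixed fraction of a positive function
at each step is Doeblin's argument, used for non-conservative semigroups
in~\cite{CV,BCG} and for transfer operators in~\cite{KKM}. The concluding fixed
point argument is that of~\cite{CSV}.

The theorem is stated in Section~\ref{sec:results} and proved in full in
Section~\ref{sec:proof}. The rest of the note is a complement on the constants:
Section~\ref{sec:explicit} makes them explicit, and Section~\ref{sec:application}
returns to~\eqref{eq:example}.

\section{Exponential convergence of conditional distributions under a penalized coupling}

\subsection{Results}\label{sec:results}

Let $(E,d)$ be a complete separable metric space, and let $(X_t)_{t\in I}$ be a
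homogeneous Markov process on $E$ with laws $(\PP_x)_{x\in E}$, where
$I=\mathbb{Z}_+$ or $I=[0,\infty)$. In continuous time, processes are understood to
be jointly measurable, so that the integrals below are defined. We write $\Lip(f)$
for the Lipschitz constant of $f:E\to\mathbb{R}$.

\paragraph{Standing assumption}
We have $d\le\bar d$ for some $\bar d\in(0,\infty)$, and we are given a Lipschitz
function $\rho:E\to[0,\infty)$.

\bigskip

According to the time set, the weight of a path is
\[
  Z_t=\exp\Big(-\sum_{s=0}^{t-1}\rho(X_s)\Big)
  \qquad\text{or}\qquad
  Z_t=\exp\Big(-\int_0^t\rho(X_s)\,ds\Big).
\]
For bounded measurable $f$ and a probability measure $\mu$, set
\[
  P_tf(x)=\E_x[Z_tf(X_t)],\qquad \Phi_t(\mu)=\frac{\mu P_t}{\mu P_t\one}.
\]
The Markov property gives $P_{s+t}=P_sP_t$, hence $\Phi_{s+t}=\Phi_s\circ\Phi_t$.
A \emph{quasi-stationary distribution} is a common fixed point of the maps $\Phi_t$.

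We use two standard facts on the $L^1$ Wasserstein distance $\W$. The first is the
Kantorovich--Rubinstein formula
$\W(\mu,\nu)=\sup_{\Lip(\phi)\le1}|\mu(\phi)-\nu(\phi)|$. The second is that, $d$
being bounded, the probability measures on $E$ form a complete metric space under
$\W$ \cite[Theorems~5.10 and~6.18]{Villani}.

Under a coupling $\PP_{(x,y)}$ of $\PP_x$ and $\PP_y$, we denote the two paths by
$X,Y$ and their weights by $Z^X_t,Z^Y_t$.

\begin{description}
\item[(A)] There are constants $C_A,\gamma_A>0$ and, for each $(x,y)\in E^2$, a
coupling $\PP_{(x,y)}$ of $\PP_x$ and $\PP_y$ satisfying
\[
  \E_{(x,y)}\big[Z^X_t\,d(X_t,Y_t)\big]\le C_Ae^{-\gamma_At}\,d(x,y)\,\E_xZ_t,
  \qquad t\in I.
\]
\end{description}
This is Assumption~(A) of~\cite{CSV}, except that the coupling is not required to
be Markovian.

\begin{thm}\label{thm:main}
Assume~\textup{(A)}. There are $C_1,\alpha>0$ such that
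\begin{equation}\label{eq:main}
  \W\big(\Phi_t(\mu),\Phi_t(\nu)\big)\le C_1e^{-\alpha t}\,\W(\mu,\nu)
\end{equation}
for every $t\in I$ and all probability measures $\mu,\nu$ on $E$. Moreover, there
is exactly one quasi-stationary distribution $\nu_{QS}$, and for all $t$ and $\mu$,
\begin{equation}\label{eq:qsd}
  \W\big(\Phi_t(\mu),\nu_{QS}\big)\le C_1e^{-\alpha t}\,\W(\mu,\nu_{QS}).
\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $L=\bar d\Lip(\rho)$. Replacing $d$ by $d/\bar d$ and $\rho$ by $\rho-\inf\rho$
changes neither~(A) nor the conclusion, and $C_A$ may be increased. We therefore
assume that
\[
  d\le1,\qquad 0\le\rho\le L,\qquad \Lip(\rho)\le L,\qquad C_A\ge1.
\]
In particular $e^{-Lt}\le Z_t\le1$. Define
\[
  m_t=\sup P_t\one\in[e^{-Lt},1],\qquad \theta_t=C_Ae^{-\gamma_At}m_t .
\]
Both are submultiplicative in $t$. The proof consists of three lemmas, and only the
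first involves the coupling.

\begin{lem}\label{lem:two}
For every $t\in I$ and every Lipschitz function $f$,
\begin{align}
  \Lip(P_tf)&\le\theta_t\Lip(f)+C_Ae^{Lt}\|f\|_\infty,\label{eq:P-lip}\\
  \sup P_tf&\le\theta_t\Lip(f)+e^{Lt}\inf P_tf\qquad\text{if }f\ge0.\label{eq:P-har}
\end{align}
\end{lem}

Let us normalize these inequalities. By Fekete's lemma on submultiplicative
sequences, $m_n^{1/n}$ converges to $r:=\inf_{n\ge1}m_n^{1/n}\in[e^{-L},1]$ as
$n\to\infty$ through the integers. Thus $(\theta_n/r^n)^{1/n}\to e^{-\gamma_A}<1$,
and we can fix an integer $\tau\ge1$ with
\begin{equation}\label{eq:tau}
  \theta_\tau\le r^\tau/2 .
\end{equation}
Set
\[
  Q=r^{-\tau}P_\tau,\qquad h_n=Q^n\one,\qquad B=C_Ae^{2L\tau}\ge1 .
\]
Taking $j$-th roots in $(\inf P_n\one)^j\le m_{nj}$ and letting $j\to\infty$ gives
$\inf P_n\one\le r^n$. Also $r^n\le m_n$ by definition of $r$. Hence
\begin{equation}\label{eq:straddle}
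  \inf h_n\le1\le\sup h_n,\qquad n\ge0.
\end{equation}
By~\eqref{eq:P-lip}, $\Lip(Qf)\le\frac12\Lip(f)+B\|f\|_\infty$. We iterate this
bound, and we apply~\eqref{eq:P-har} at time $k\tau$, where
$\theta_{k\tau}\le2^{-k}r^{k\tau}$. This gives, for all $k\ge1$,
\begin{align}
  \Lip(Q^kf)&\le2^{-k}\Lip(f)+2B\max_{0\le j<k}\|Q^jf\|_\infty,\label{eq:Q-lip}\\
  \sup Q^kf&\le2^{-k}\Lip(f)+B^k\inf Q^kf\qquad\text{if }f\ge0.\label{eq:Q-har}
\end{align}

The second lemma controls the normalized survival probabilities.

\begin{lem}\label{lem:h}
There are constants $0<c\le1\le M$ such that $c\le h_n\le M$ and
$\Lip(h_n)\le2BM$ for all $n\ge0$.
\end{lem}

The third lemma is a contraction estimate for the norms
\[
  \|f\|_{(n)}=\max\Big\{\|f/h_n\|_\infty,\ \frac{\Lip(f)}{8BM}\Big\},\qquad n\ge0.
\]

\begin{lem}\label{lem:contraction}
There are an integer $\ell\ge1$ and $\beta\in[\frac12,1)$ such that, for every
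$n\ge0$ and every Lipschitz function $f$ with $\inf Q^\ell f\le0\le\sup Q^\ell f$,
\[
  \|Q^\ell f\|_{(n+\ell)}\le\beta\,\|f\|_{(n)} .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
For all $x,y\in E$, Assumption~(A) gives
\begin{equation}\label{eq:swap}
  P_tf(x)\le\theta_t\Lip(f)\,d(x,y)+\E_{(x,y)}\big[Z^X_tf(Y_t)\big].
\end{equation}
If $f\ge0$, the last term is at most $e^{Lt}P_tf(y)$, because
$Z^X_t\le1\le e^{Lt}Z^Y_t$. This proves~\eqref{eq:P-har}.

For general $f$, that term is at most
$P_tf(y)+\|f\|_\infty\E_{(x,y)}|Z^X_t-Z^Y_t|$. Since $u\mapsto e^{-u}$ is
$1$-Lipschitz on $[0,\infty)$ and $1\le e^{Ls}Z^X_s$, Assumption~(A) yields
\[
  \E_{(x,y)}|Z^X_t-Z^Y_t|
  \le\int_0^tLe^{Ls}\,\E_{(x,y)}\big[Z^X_s\,d(X_s,Y_s)\big]\,ds
  \le C_Ae^{Lt}d(x,y).
\]
In discrete time the integral is a sum over $0\le s<t$, and the same bound holds
because $\sum_{s<t}Le^{Ls}\le\int_0^tLe^{Ls}ds$. As $x$ and $y$ are arbitrary,
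\eqref{eq:P-lip} follows from~\eqref{eq:swap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
Let $M_n=\max_{j\le n}\sup h_j<\infty$. By~\eqref{eq:Q-lip} with $f=\one$, we have
$\Lip(h_n)\le2BM_n$. It follows that, for all $n\ge0$ and $k\ge1$,
\begin{equation}\label{eq:h}
  \sup h_n\le2^{1-k}BM_n+B^k\inf h_n .
\end{equation}
Indeed, for $n\ge k$ we apply~\eqref{eq:Q-har} to $f=h_{n-k}$, and for $n<k$ we
simply have $\sup h_n\le e^{Ln\tau}\inf h_n\le B^k\inf h_n$.

Let $k_1$ be the least integer with $2^{k_1}\ge4B$. By~\eqref{eq:h} and the first
inequality in~\eqref{eq:straddle}, $\sup h_j\le\frac12M_n+B^{k_1}$ for all
$j\le n$. Taking the maximum over $j$ gives $M_n\le M:=2B^{k_1}$.

Let $k_2$ be the least integer with $2^{k_2}\ge4BM$. By~\eqref{eq:h} and the second
inequality in~\eqref{eq:straddle}, $1\le\frac12+B^{k_2}\inf h_n$. Hence
$h_n\ge c:=\frac12B^{-k_2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
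Let $\ell$ be the least integer with $2^\ell\ge20BM/c$, and let
$\beta=1-c/(2MB^\ell)$. By homogeneity we may assume $\|f\|_{(n)}=1$, so that
$|f|\le h_n$ and $\Lip(f)\le8BM$. Then $|Q^jf|\le h_{n+j}\le M$ for all $j$,
and~\eqref{eq:Q-lip} gives
\[
  \Lip(Q^\ell f)\le2^{-\ell}\,8BM+2BM\le4BM\le\beta\cdot8BM .
\]
Next, let $g$ be either of the functions $h_n\pm f$. Then $g\ge0$ and
$2^{-\ell}\Lip(g)\le2^{-\ell}\,10BM\le c/2$. The sign assumption gives
$\sup Q^\ell g\ge c+\sup(\pm Q^\ell f)\ge c$. So~\eqref{eq:Q-har} implies
$c\le c/2+B^\ell\inf Q^\ell g$, and therefore
\[
  h_{n+\ell}\pm Q^\ell f\ge\frac{c}{2B^\ell}=(1-\beta)M\ge(1-\beta)h_{n+\ell}.
\]
This says that $|Q^\ell f|\le\beta h_{n+\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Proof of~\eqref{eq:main}.}
Let $T=\ell\tau$ and write $t=nT+s$ with $n\in\mathbb{Z}_+$ and $0\le s<T$. Take
$\phi$ with $\Lip(\phi)\le1$. In estimating $\Phi_t(\mu)(\phi)-\Phi_t(\nu)(\phi)$,
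we may subtract a constant from $\phi$ and assume $\nu P_t\phi=0$. Then
$\inf\phi\le0\le\sup\phi$, so $\|\phi\|_\infty\le1$. The function $f=P_s\phi$
satisfies $\|f\|_\infty\le1$ and, by~\eqref{eq:P-lip},
$\Lip(f)\le2C_Ae^{LT}\le2B^\ell$. Hence $\|f\|_{(0)}\le B^\ell$.

For $1\le j\le n$, the function $Q^{j\ell}f$ has integral zero against the nonzero
positive measure $\nu P_{(n-j)T}$, so $\inf Q^{j\ell}f\le0\le\sup Q^{j\ell}f$.
Lemma~\ref{lem:contraction} thus applies $n$ times, and gives
\[
  \Lip(P_t\phi)=r^{nT}\Lip(Q^{n\ell}f)\le8MB^{\ell+1}\beta^nr^{nT}.
\]
On the other hand, $P_t\one\ge e^{-LT}P_{nT}\one\ge cB^{-\ell}r^{nT}$ by
Lemma~\ref{lem:h}. Since $\nu P_t\phi=0$,
\[
  \big|\Phi_t(\mu)(\phi)-\Phi_t(\nu)(\phi)\big|
  =\frac{|\mu(P_t\phi)-\nu(P_t\phi)|}{\mu P_t\one}
  \le\frac{8MB^{2\ell+1}}{c}\,\beta^n\,\W(\mu,\nu).
\]
Taking the supremum over $\phi$ and using $\beta^n\le2\beta^{t/T}$, we
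obtain~\eqref{eq:main} with
\begin{equation}\label{eq:constants}
  C_1=\frac{16MB^{2\ell+1}}{c},\qquad\alpha=\frac{\log(1/\beta)}{\ell\tau}.
\end{equation}

\medskip\noindent
\emph{Step 2. The quasi-stationary distribution.}
Choose $u\in I$ with $C_1e^{-\alpha u}<1$. By Banach's fixed point theorem, $\Phi_u$
has a unique fixed point $\nu_{QS}$. Each $\Phi_t$ commutes with $\Phi_u$, so
$\Phi_t(\nu_{QS})$ is also fixed by $\Phi_u$ and must equal $\nu_{QS}$. Thus
$\nu_{QS}$ is quasi-stationary. Any quasi-stationary distribution is fixed by
$\Phi_u$, which gives uniqueness. Finally, \eqref{eq:qsd} is~\eqref{eq:main} with
$\nu=\nu_{QS}$.
\end{proof}

\begin{rem}
In the notation of Step~1, $cB^{-\ell}r^{nT}\le P_t\one\le Mr^{nT}$. So the proof
also gives the Harnack inequality of~\cite[Proposition~2.2]{CSV}, in the form
$\E_xZ_t\le(MB^\ell/c)\,\E_yZ_t$ for all $x,y\in E$ and $t\in I$.
\end{rem}

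\subsection{Explicit constants}\label{sec:explicit}

It is noted in~\cite[Remark~3]{CSV} that $C_1$ and $\alpha$ can be computed from
$\bar d$, $\Lip(\rho)$, $C_A$ and $\gamma_A$. Our proof keeps this feature. The
constants~\eqref{eq:constants} are explicit functions of $L$, $C_A$ and $\tau$, with
$C_1$ nondecreasing and $\alpha$ nonincreasing in $\tau$. It is therefore enough to
bound $\tau$. The following bound is very crude, and we do not try to match the rate
that~\cite[Theorem~2.6]{CSV} provides when good constants in~(B) and~(C) are known.

\begin{prop}\label{prop:tau}
Let $q=2+\lceil2L/\gamma_A\rceil$ and $t_0=\lceil\gamma_A^{-1}\log(4C_A^2)\rceil$.
Then~\eqref{eq:tau} holds for some positive integer $\tau\le q^{q^3}t_0$.
\end{prop}

\begin{proof}
Put $N=q^2$ and, for integers $t\ge1$, $v_t=m_t/r^t\in[1,e^{Lt}]$. Let $t\ge t_0$,
so that $e^{\gamma_At}\ge4C_A^2$ and $\theta_t\le m_t/2$. By~\eqref{eq:P-lip} and
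induction on $j$, $\Lip(P_{jt}\one)\le2C_Ae^{2Lt}m_t^j$. Apply~\eqref{eq:P-har} at
time $qt$ to $f=P_{(N-q)t}\one$. Since $m_{qt}\le m_t^q$ and
$\inf P_{Nt}\one\le r^{Nt}$, we get
\[
  v_{Nt}\le2C_A^2e^{(2L-\gamma_Aq)t}v_t^N+e^{Lqt}
  \le\tfrac12e^{-\gamma_At}v_t^N+e^{Lqt}.
\]
Suppose that~\eqref{eq:tau} fails for $\tau=Nt$. As $\gamma_AN\ge Lq+\gamma_A$, we
then have $v_{Nt}>e^{\gamma_ANt}/(2C_A)\ge2e^{Lqt}$, and so
$v_{Nt}\le e^{-\gamma_At}v_t^N$. In other words, the quantity
$t^{-1}\log v_t\in[0,L]$ drops by at least $\gamma_A/N$ when $t$ is replaced by $Nt$.
Starting from $t_0$, this can happen at most $NL/\gamma_A$ times in a row.
Hence~\eqref{eq:tau} holds for some $\tau=N^jt_0$ with
$j\le1+NL/\gamma_A\le q^3/2$.
\end{proof}

\section{Application to pathwise contracting couplings}\label{sec:application}

A much smaller $\tau$ is available when, as in~\cite[Section~3.2]{CSV}, there are
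$C_0\ge1$, $\gamma>0$ and couplings under which
$d(X_t,Y_t)\le C_0e^{-\gamma t}d(x,y)$ almost surely for each $t\in I$. Then~(A)
holds with $C_A=C_0$ and $\gamma_A=\gamma$. For both time sets, $Z^X_t\le e^{D}Z^Y_t$
almost surely, where $D=LC_0/(1-e^{-\gamma})$. It follows that
$m_n\le e^D\inf P_n\one\le e^Dr^n$, so~\eqref{eq:tau} holds with
\[
  \tau=\big\lceil\gamma^{-1}\big(D+\log(2C_0)\big)\big\rceil .
\]
For the chain~\eqref{eq:example} and any Lipschitz $\rho\ge0$, sharing the bits gives
$C_0=1$ and $\gamma=\log2$. Theorem~\ref{thm:main} therefore holds with the
constants~\eqref{eq:constants} computed from $\tau=1+\lceil2\Lip(\rho)/\log2\rceil$.

\begin{thebibliography}{10}

\bibitem{BCG}
V.~Bansaye, B.~Cloez and P.~Gabriel.
Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions.
\emph{Acta Appl. Math.}, 166:29--72, 2020.

\bibitem{CSV}
N.~Champagnat, \'E.~Strickler and D.~Villemonais.
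Uniform Wasserstein convergence of penalized Markov processes.
arXiv:2306.16051, 2023.

\bibitem{CV}
N.~Champagnat and D.~Villemonais.
Exponential convergence to quasi-stationary distribution and $Q$-process.
\emph{Probab. Theory Related Fields}, 164:243--283, 2016.

\bibitem{DMG}
P.~Del~Moral and M.~Gerber.
On the Kantorovich contraction of Markov semigroups.
arXiv:2511.08111, 2025.

\bibitem{DF}
W.~Doeblin and R.~Fortet.
Sur des cha\^{\i}nes \`a liaisons compl\`etes.
\emph{Bull. Soc. Math. France}, 65:132--148, 1937.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly.
Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations.
\emph{Ann. Probab.}, 36:2050--2091, 2008.

\bibitem{JNPS}
V.~Jak\v{s}i\'c, V.~Nersesyan, C.-A. Pillet and A.~Shirikyan.
Large deviations from a stationary measure for a class of dissipative PDEs with
random kicks.
\emph{Comm. Pure Appl. Math.}, 68:2108--2143, 2015.

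\bibitem{KKM}
A.~Korepanov, Z.~Kosloff and I.~Melbourne.
Explicit coupling argument for nonuniformly hyperbolic transformations.
arXiv:1602.03795, 2016.

\bibitem{MN}
D.~Martirosyan and V.~Nersesyan.
Multiplicative ergodic theorem for a non-irreducible random dynamical system.
arXiv:1801.09440, 2018.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Grundlehren der mathematischen Wissenschaften 338. Springer, Berlin, 2009.

\end{thebibliography}
\end{document}
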